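\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}

\newcommand{\B}{{\mathbb B}}
\newcommand{\Rn}{{\mathbb R}^n}

\begin{document}

\title[The second Robin eigenvalue, via Neumann]{The second Robin eigenvalue, via Neumann: completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Freitas and Laugesen that, among domains of given volume, only the ball maximizes the second Robin eigenvalue on an interval of negative parameters running from the Neumann case to beyond the Steklov case. Completing a square leads to a radial Neumann problem with an explicit, decreasing potential. One argument then covers the whole interval, and no Bessel functions are needed.
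\end{abstract}

\maketitle

\section{\bf Introduction and results}

Let $\Omega \subset \Rn$, $n \geq 2$, be a bounded Lipschitz domain, and write $\lambda_1(\Omega;\alpha) < \lambda_2(\Omega;\alpha) \leq \dots$ for the eigenvalues of the Robin problem
\[
\begin{split}
-\Delta u & = \lambda u \quad \text{in $\Omega$,} \\
\frac{\partial u}{\partial \nu} + \alpha u & = 0 \quad \ \ \text{on $\partial\Omega$.}
\end{split}
\]
The first eigenvalue is the minimum over $H^1(\Omega)$ of
\[
Q[u] = \frac{\int_\Omega |\nabla u|^2 \, dx + \alpha \int_{\partial\Omega} u^2 \, dS}{\int_\Omega u^2 \, dx} ,
\]
and has a nonnegative eigenfunction $u_1$. The second is the minimum of $Q$ over functions orthogonal to $u_1$ in $L^2(\Omega)$. We give a new proof of the following result.

\begin{thmx}[Freitas and Laugesen \cite{FL21}] \label{main}
Let $B$ be a ball with the same volume as the bounded Lipschitz domain $\Omega \subset \Rn$, $n \geq 2$, and let $R$ be its radius. Then
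\[
\lambda_2(\Omega;\alpha) \leq \lambda_2(B;\alpha) \qquad \text{whenever} \quad -\frac{n+1}{n} R^{-1} \leq \alpha \leq 0 ,
\]
and the inequality is strict unless $\Omega$ is a ball.
\end{thmx}

The case $\alpha=0$ is the Neumann inequality of Szeg\H{o} \cite{S54} and Weinberger \cite{W56}, while the case $\alpha=-R^{-1}$ implies Brock's inequality \cite{B01} for the first nontrivial Steklov eigenvalue.

To describe the proof, take $R=1$ and put $\beta=-\alpha$. Weinberger's method reduces the theorem to an estimate on the integral of a radial function $h$, built from the radial part $g$ of a second eigenfunction of the ball. The substitution $g=e^{\beta r}w$ turns the Robin condition into the Neumann condition $w'(1)=0$, and puts $h$ in the form
\[
h = e^{2\beta r}(w')^2 + Uw^2 ,
\]
where $U$ is an elementary function that is strictly decreasing. This one fact about $U$ forces $U(1)<0$ and makes $w$ increasing. Discarding the square, one sees that $h \geq h(1)$ inside the ball and $h<h(1)$ outside, which is all the method requires. The function $h$ is never differentiated.

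\subsection*{Earlier proofs and related work}

\subsubsection*{The original proof}
Freitas and Laugesen \cite{FL21} show that the whole integrand is decreasing, in two cases. For $\alpha \geq -1$ they find the sign of each term in its derivative. For $\alpha<-1$ they modify the integrand, write its derivative as a quadratic form in $g'$ and $g/r$, and prove that the discriminant is negative. The necessary information about the ball comes from monotonicity properties of Bessel quotients and from an inequality of Amos \cite{A74}. Propositions~\ref{ball} and~\ref{crossing} below replace all of these steps.

\subsubsection*{Later work}
Li, Wang and Wu \cite{LWW20} treat space forms of nonpositive curvature, and Gao, Wang and Zhu \cite{GWZ26} treat weighted Laplacians. Both papers avoid Bessel functions, but they too differentiate the integrand, and they stop at the Steklov value of $\alpha$. Chen, Song and Zou \cite{CSZ25} refine the original argument to a stability estimate for $-R^{-1}<\alpha<0$. We know of no proof other than the original that reaches $\alpha<-R^{-1}$.

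\subsubsection*{Borrowed ideas}
The overall scheme is Weinberger's. The trial functions and the use of the divergence theorem on the boundary term are from \cite{FL21}, where the derivative of $U$ also occurs, in the calculation for $r>1$. Centering by minimization follows \cite[\S7.4.3]{H17}. The idea of comparing the integrand with its boundary value, rather than proving it monotonic, was used by Anoop, Bobkov and Dr\'abek \cite[Proposition~2.8]{ABD21} for Neumann problems on domains with holes. The flux argument in Section~\ref{potentialsec} is a standard one, applied to $g$ rather than $w$ in \cite[Proposition~2.1]{LWW20}; the inequality $g' \geq \beta g$ is obtained there separately, from a Riccati equation. The eigenvalue estimates in Section~\ref{ballsec} use Barta's method \cite{B37}. Our contribution is to combine these ideas through the exponential substitution, which removes the distinction between the two cases.

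\medskip
Throughout, $r=|x|$ and $\beta=-\alpha \geq 0$, and $\B$ is the unit ball centered at the origin.

\section{\bf Boundary term}

The boundary term supplies the cross term of a square.

\begin{proposition} \label{square}
If $g \in C^1[0,\infty)$ and $g(0)=0$, then
\[
\int_\Omega g'(r)^2 \, dx - \beta \int_{\partial\Omega} g(r)^2 \, dS
\leq \int_\Omega \left( (g'-\beta g)^2 - \Big( \beta^2 + \beta \, \frac{n-1}{r} \Big) g^2 \right) dx .
\]
\end{proposition}
\begin{proof}
The vector field $g(r)^2 x/r$ is $C^1$ on $\Rn$ and has length $g^2$. By the divergence theorem,
\[
\int_{\partial\Omega} g^2 \, dS \geq \int_\Omega \Big( 2gg' + \frac{n-1}{r} g^2 \Big) dx .
\]
Multiply by $-\beta$, add $\int_\Omega (g')^2 \, dx$, and complete the square.
\end{proof}

\section{\bf Centering}

The next proposition will make the trial functions orthogonal to $u_1$.

\begin{proposition} \label{center}
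Let $g \geq 0$ be continuous on $[0,\infty)$, with $g(0)=0$ and $\int_0^\infty g \, dr=\infty$. Then the origin can be chosen so that
\[
\int_\Omega g(r) \frac{x_i}{r} \, u_1 \, dx = 0 , \qquad i=1,\dots,n .
\]
\end{proposition}
\begin{proof}
Put $G(r)=\int_0^r g(s) \, ds$. The function $y \mapsto \int_\Omega G(|x-y|) u_1(x) \, dx$ is $C^1$ and tends to $\infty$ as $|y| \to \infty$, so it has a minimum point. Place the origin there. The vanishing of the gradient is the required condition.
\end{proof}

\section{\bf The second eigenvalue of the ball} \label{ballsec}

Two applications of Green's identity give the information we need about the ball.

\begin{proposition} \label{ball}
The eigenvalue $\lambda=\lambda_2(\B;-\beta)$ has eigenfunctions $g(r)x_i/r$, where $g$ is smooth on $[0,1]$, positive on $(0,1]$, and satisfies
\begin{equation} \label{ode}
g'' + \frac{n-1}{r} g' + \Big( \lambda - \frac{n-1}{r^2} \Big) g = 0 , \qquad g(0)=0 , \quad g'(1)=\beta g(1) .
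\end{equation}
Moreover,
\begin{equation} \label{lower}
\lambda + \beta^2 \geq n+1-n\beta .
\end{equation}
\end{proposition}
\begin{proof}
Separation of variables gives a basis of eigenfunctions $f(r)Y(x/r)$, smooth on $\overline{\B}$, where $Y$ is a spherical harmonic of degree $\kappa \geq 0$ and $f$ is an eigenfunction of the Sturm--Liouville problem with Rayleigh quotient
\[
\frac{\int_0^1 \big( (f')^2 + \kappa(\kappa+n-2) r^{-2} f^2 \big) r^{n-1} \, dr - \beta f(1)^2}{\int_0^1 f^2 \, r^{n-1} \, dr} .
\]
The lowest eigenvalue of this problem increases with $\kappa$, because the quotient does. As usual its eigenfunction may be taken positive on $(0,1]$, and so by orthogonality the higher eigenfunctions change sign.

For now, let $\lambda$ denote the lowest eigenvalue with $\kappa=1$, and $g$ its positive eigenfunction, which satisfies \eqref{ode}. Put
\[
u = g(r) \frac{x_1}{r} , \qquad \phi = x_1 e^{tr^2/2} , \qquad t=\beta-1 .
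\]
Both $u$ and $\phi$ satisfy the Robin condition, and $\Delta \phi = \big( (n+2)t+t^2r^2 \big) \phi$. Hence by Green's identity,
\[
-\lambda \int_\B u\phi \, dx = \int_\B \big( (n+2)t+t^2r^2 \big) u\phi \, dx .
\]
Since $u\phi>0$ almost everywhere, we get
\[
(n+2)t \leq -\lambda \leq (n+2)t+t^2 .
\]
The right inequality is \eqref{lower}. The left one shows $\lambda \leq n+2$, as $t \geq -1$.

To identify $\lambda$ as the second eigenvalue of $\B$, it remains to check that each radial eigenfunction $f$ other than the first has eigenvalue $\mu>\lambda$. Let $\rho<1$ be the first positive zero of $f$, and take $f>0$ on $(0,\rho)$. Green's identity for $f$ and $\rho^2-r^2$, which both vanish at $r=\rho$, says
\[
\mu \int_{\{r<\rho\}} (\rho^2-r^2) f \, dx = 2n \int_{\{r<\rho\}} f \, dx .
\]
Thus $\mu > 2n \geq n+2 \geq \lambda$.
\end{proof}

\section{\bf A decreasing potential} \label{potentialsec}

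Take $\lambda$ and $g$ from Proposition~\ref{ball}, and write
\[
g(r) = e^{\beta r} w(r) , \qquad 0 \leq r \leq 1 .
\]
The Robin condition says $w'(1)=0$. Setting $w(r)=w(1)$ for $r>1$ therefore extends $w$, and with it $g=e^{\beta r}w$, to a $C^1$ function on $[0,\infty)$. Define
\[
U(r) = e^{2\beta r} \Big( (n-1) \frac{1-\beta r}{r^2} - \lambda - \beta^2 \Big) , \qquad
h(r) = e^{2\beta r} w'(r)^2 + U(r) w(r)^2 .
\]
Note $h$ is bounded near the origin, since $w(0)=0$.

\begin{proposition} \label{crossing}
If $\lambda+\beta^2 \geq 0$ then $\int_\B h \, dx = 0$ and
\[
h(r) \geq h(1) \quad \text{for $0<r<1$,} \qquad h(r) < h(1) \quad \text{for $r>1$.}
\]
\end{proposition}
\begin{proof}
The potential $U$ is strictly decreasing on $(0,\infty)$, because
\[
U'(r) = - e^{2\beta r} \Big( (n-1) \frac{2(1-\beta r)^2+\beta r}{r^3} + 2\beta(\lambda+\beta^2) \Big) < 0 .
\]
On $[0,1]$, consider the flux $\Phi = r^{n-1} e^{2\beta r} w' = r^{n-1} e^{\beta r}(g'-\beta g)$. By \eqref{ode},
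\[
\Phi' = r^{n-1} U w , \qquad \Phi(0)=\Phi(1)=0 .
\]
Hence $r^{n-1}h=(\Phi w)'$, and so $\int_\B h \, dx=0$.

Since $w>0$ on $(0,1]$, Rolle's theorem shows $U$ vanishes at a point of $(0,1)$. Thus $U(1)<0$, and $\Phi$ first rises from $0$ and then falls back to $0$. In particular $\Phi \geq 0$, so that $0 < w(r) \leq w(1)$. Therefore
\[
h(r) \geq U(r) w(r)^2 \geq U(1) w(r)^2 \geq U(1) w(1)^2 = h(1) , \qquad 0<r<1 .
\]
For $r>1$ we simply have $h(r) = U(r) w(1)^2 < U(1) w(1)^2 = h(1)$.
\end{proof}

\section{\bf Proof of Theorem~\ref{main}}

Because $\lambda_2(\Omega;\alpha) = R^{-2} \lambda_2(R^{-1}\Omega;R\alpha)$, we may assume $R=1$. Then $0 \leq \beta \leq (n+1)/n$, and so $\lambda=\lambda_2(\B;\alpha)$ satisfies $\lambda+\beta^2 \geq 0$, by \eqref{lower}. Let $g$ and $h$ be as in Section~\ref{potentialsec}.

\smallskip Step 1. The functions $v_i=g(r)x_i/r$ are $C^1$ on $\Rn$. Since $g \geq g(1)>0$ for $r \geq 1$, Proposition~\ref{center} lets us choose the origin so that each $v_i$ is orthogonal to $u_1$. Hence $\lambda_2(\Omega;\alpha) \leq Q[v_i]$. Clear the denominators and sum over $i$, using $\sum_i v_i^2=g^2$ and $\sum_i |\nabla v_i|^2=(g')^2+(n-1)g^2/r^2$, to get
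\[
\lambda_2(\Omega;\alpha) \int_\Omega g^2 \, dx \leq \int_\Omega \Big( (g')^2 + \frac{n-1}{r^2} g^2 \Big) dx - \beta \int_{\partial\Omega} g^2 \, dS .
\]
Subtract $\lambda \int_\Omega g^2 \, dx$ and apply Proposition~\ref{square}. As $g'-\beta g=e^{\beta r}w'$, the result is
\begin{equation} \label{key}
\big( \lambda_2(\Omega;\alpha) - \lambda \big) \int_\Omega g^2 \, dx \leq \int_\Omega h \, dx .
\end{equation}

\smallskip Step 2. The sets $\Omega \setminus \B$ and $\B \setminus \Omega$ have equal volume, and so by Proposition~\ref{crossing},
\[
\int_\Omega h \, dx = \int_\Omega h \, dx - \int_\B h \, dx
= \int_{\Omega \setminus \B} \big( h-h(1) \big) \, dx - \int_{\B \setminus \Omega} \big( h-h(1) \big) \, dx \leq 0 .
\]
With \eqref{key}, this proves $\lambda_2(\Omega;\alpha) \leq \lambda_2(\B;\alpha)$.

\smallskip Step 3. Suppose equality holds. Since $h<h(1)$ for $r>1$, the open set $\Omega \setminus \overline{\B}$ has measure zero and so is empty. Hence $\Omega \subset \B$, and $\Omega$ is dense in $\B$ because the volumes agree. A Lipschitz domain is the interior of its closure, and so $\Omega=\B$. Conversely, every ball gives equality, by translation invariance. \qed

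\medskip
\noindent \emph{Remark.} The lower restriction on $\alpha$ served only to ensure $\lambda_2(B;\alpha) \geq -\alpha^2$, just as in \cite{FL21}. The conclusion therefore holds for every $\alpha \leq 0$ satisfying that inequality.

\end{document}
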